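\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Sym}{\mathrm{S}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title{On the metric dimension of Johnson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resolving set for a graph is a set of vertices whose distances to any given vertex determine that vertex. We write $\sigma(n,k)$ for the least size of a resolving set for the Johnson graph $J(n,k)$; this is also the orbit dimension of $\Sym_n$ on $k$-subsets. Drera and Spiga conjectured that $\sigma(n,3)/n$ tends to $8/13$. We prove their conjecture, and show that $\sigma(n,4)/n$ tends to $58/117$. For every $k\geq 3$ we show that $\sigma(n,k)/n$ has a limit $2/(k+\delta_k)$, where $\delta_k=(k+O(1))/(k-1)^k$.
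\end{abstract}

\maketitle

\section{Introduction}

A \emph{resolving set} for a connected graph is a set $\cS$ of vertices such that any two distinct vertices have different distances from some member of $\cS$. The least size of a resolving set is the \emph{metric dimension} of the graph. A non-trivial automorphism cannot fix a resolving set pointwise, so the metric dimension is at least the base size of the automorphism group. Bailey and Cameron~\cite{bc} survey the two invariants and the connections between them.

The \emph{Johnson graph} $J(n,k)$ has as vertices the $k$-subsets of $[n]:=\{1,\dots,n\}$, and the distance between $X$ and $Y$ is $k-|X\cap Y|$. Let $\sigma(n,k)$ be its metric dimension. Thus $\sigma(n,k)$ is the least number of $k$-sets whose intersection sizes with an unknown $k$-set always determine that set. In the language of permutation groups, it is the \emph{orbit dimension}, or \emph{separation number}, of $\Sym_n$ acting on $k$-subsets.

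The base size $b(n,k)$ of this action is well understood. Halasi~\cite{hal} proves that $b(n,k)=\lceil 2(n-1)/(k+1)\rceil$ when $n\geq k^2$, and all values are determined in~\cite{dvrd,mesp}. Much less is known about $\sigma(n,k)$. Clearly $\sigma(n,1)=n-1$, and $\sigma(n,2)=2n/3+O(1)$ is found exactly in~\cite{bc}. Bailey et al.~\cite{bcg} show that $\sigma(n,k)\leq k(n+1)/(k+1)$. For fixed $k\geq 3$ the best previous bounds are due to Drera and Spiga~\cite{ds}, who prove that
\begin{equation}\label{old}
\frac{6n-8}{3k+1}\leq\sigma(n,k)\leq\frac{2n}{k}+O_k(1),
\qquad
\frac{36n-50}{59}\leq\sigma(n,3)\leq\frac{8n}{13}+24.
\end{equation}
They propose that the last of these bounds has the correct leading term.

\begin{conj}[Drera and Spiga~\cite{ds}]\label{conj}
The ratio $\sigma(n,3)/n$ tends to $8/13$ as $n\to\infty$.
\end{conj}

We prove Conjecture~\ref{conj} with a bounded error term, and also settle the next case.

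\begin{thm}\label{small}
For $n\geq 8$,
$$\frac{8(n-3)}{13}\leq\sigma(n,3)\leq\frac{8n}{13}+O(1)
\quad\text{and}\quad
\frac{58(n-8)}{117}\leq\sigma(n,4)\leq\frac{58n}{117}+O(1).$$
\end{thm}

For general $k$ neither of the bounds in~\eqref{old} has the correct leading term. The upper bound is very close, and we find its error asymptotically.

\begin{thm}\label{main}
For each $k\geq 3$ there is a constant $\delta_k$ such that
$$\lim_{n\to\infty}\frac{\sigma(n,k)}{n}=\frac{2}{k+\delta_k},
\qquad\text{and}\qquad
\frac{k-3}{(k-1)^k}<\delta_k<\frac{k+7}{(k-1)^k}.$$
\end{thm}

In this notation the general bounds in~\eqref{old} give $0\leq\delta_k\leq 1/3$, while Theorem~\ref{small} says that $\delta_3=1/4$ and $\delta_4=1/29$. We do not determine $\delta_k$ exactly for $k\geq 5$.

Combining these theorems with Halasi's formula locates the largest asymptotic ratio between the metric dimension and the base size. Indeed, for $k\geq 3$ the limiting ratio is $(k+1)/(k+\delta_k)$, which is $144/117$ for $k=3$, is $145/117$ for $k=4$, and is less than $6/5$ for $k\geq 5$.

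\begin{cor}
For each $k\geq 1$, the limit of $\sigma(n,k)/b(n,k)$ as $n\to\infty$ is at most $145/117$, with equality if and only if $k=4$.
\end{cor}

In Section~\ref{sec:hyp} we express $\delta_k$ as the solution of an extremal problem for hypergraphs. In Section~\ref{sec:small} we solve this problem for $k=3$ and $k=4$, proving Theorem~\ref{small}. In Section~\ref{sec:large} we prove Theorem~\ref{main}, by a sphere-packing bound and a construction that nearly meets it.

\section{Resolving sets and hypergraphs}\label{sec:hyp}

From now on $k\geq 3$ and $n\geq 2k$. The framework of this section follows Drera and Spiga~\cite{ds}. They test whether a family is resolving by comparing sums of rows of its incidence matrix, study the graph formed by the points lying in exactly two sets, and take disjoint unions of `robust' families. Our admissible hypergraphs are a variant of their robust families.

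A \emph{hypergraph} $H$ consists of a finite non-empty set $V$ of vertices and a finite family $E$ of subsets of $V$, called edges. Edges may be repeated or empty. The degree of $v\in V$ is denoted by $d(v)$. A \emph{relation} of $H$ is a non-zero function $z:E\to\{0,1,-1\}$ such that $\sum_{e\ni v}z(e)=0$ for all $v\in V$. Its \emph{size} is the size of its support, and its \emph{imbalance} is $\sum_{e}z(e)$. It is \emph{balanced} if its imbalance is zero.

Given a family $\cS$ of $k$-subsets of $[n]$, let $H_\cS$ be the hypergraph with vertex set $\cS$ and one edge $\{S\in\cS:p\in S\}$ for each $p\in[n]$. This hypergraph is $k$-regular. Conversely, a $k$-regular hypergraph with $n$ edges yields a family of at most $|V|$ subsets of $[n]$, each of size $k$, with the same relations.

\begin{lemma}\label{dual}
The family $\cS$ is a resolving set for $J(n,k)$ if and only if $H_\cS$ has no balanced relation of size at most $2k$.
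\end{lemma}

\begin{proof}
If distinct $k$-sets $X$ and $Y$ meet each member of $\cS$ in equally many points, then the difference of their characteristic functions is such a relation. Conversely, let $z$ be a balanced relation of size $2i\leq 2k$. Since $n\geq 2k$, there are $k-i$ points outside its support. Adding these to each of $z^{-1}(1)$ and $z^{-1}(-1)$ gives two $k$-sets that $\cS$ does not distinguish.
\end{proof}

We call $H$ \emph{admissible} if it has maximum degree at most $k$, no relation of size at most $k$, and no balanced relation of size at most $2k$. In particular, it has no empty or repeated edges. Define the \emph{excess} of $H$ to be $\exc(H):=2|E|-k|V|$, and let
$$\delta_k:=\sup\{\exc(H)/|V| : H\text{ admissible}\}.$$

Edges of size $1$, $2$, $3$ and at least $3$ will be called \emph{singletons}, \emph{pairs}, \emph{triples} and \emph{large edges}, respectively. A vertex is \emph{marked} if it lies in a singleton, and $h$ denotes the number of marked vertices. Counting incidences in an admissible hypergraph gives
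\begin{equation}\label{exc}
\exc(H)=h-\sum_{e\text{ large}}(|e|-2)-\sum_{v\in V}(k-d(v)),
\end{equation}
so $\delta_k\leq 1$.

\begin{lemma}\label{union}
A disjoint union of admissible hypergraphs is admissible. Moreover, for each admissible $H$ there is a $k$-regular admissible hypergraph whose ratio of edges to vertices is at least that of $H$.
\end{lemma}

\begin{proof}
A relation that is non-zero on two of the constituent hypergraphs has size at least $2(k+1)$. This proves the first claim.

For the second, take one copy of $H$ for each point of the grid $[2k+1]^k$. For each $v\in V$, each $i\leq k-d(v)$, and each line of the grid parallel to the $i$th axis, add an edge consisting of the copies of $v$ on that line. The result is $k$-regular. A new edge has $2k+1$ vertices and meets every other edge at most once, so any relation involving it has size at least $2k+2$. Hence the result is admissible.
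\end{proof}

We now show that $\delta_k$ is the constant in Theorem~\ref{main}.

\begin{prop}\label{limit}
The following hold.
\begin{enumerate}
\item[\emph{(i)}] $\sigma(n,k)\geq 2(n-k(k-2))/(k+\delta_k)$.
\item[\emph{(ii)}] If $H$ is admissible and has an edge, then $\sigma(n,k)\leq n|V|/|E|+O(1)$, where the implied constant depends only on $H$ and $k$.
\end{enumerate}
Consequently $\sigma(n,k)/n\to 2/(k+\delta_k)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $\cS$ be a resolving set. By Lemma~\ref{dual}, $H_\cS$ has at most one empty edge, so a relation with no negative value has imbalance $1$. It follows that, up to sign, every relation of size at most $k$ has imbalance $b$ for some $b\in\{1,\dots,k-2\}$. For each $b$ that occurs, fix one such relation $z_b$. Any relation $z$ of size at most $k$ and imbalance $b$ meets the support of $z_b$, since otherwise $z-z_b$ would contradict Lemma~\ref{dual}. Deleting the supports of all of the $z_b$ therefore leaves an admissible hypergraph, with $|\cS|$ vertices and at least $n-k(k-2)$ edges. This proves~(i).

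For (ii), by Lemma~\ref{union} we may assume that $H$ is $k$-regular. Taking $a$ copies of $H$ shows that $\sigma(a|E|,k)\leq a|V|$ whenever $a|E|\geq 2k$. It now suffices to show that $\sigma(n+1,k)\leq\sigma(n,k)+k+1$ (a sharper bound is given in~\cite{ds}). Choose a $(k+1)$-set $Y\subseteq[n+1]$ containing $n+1$, and add all $k$-subsets of $Y$ to a resolving set for $J(n,k)$. Every relation of the new family is constant on $Y$, and hence zero on $Y$, so it is a relation of the old family. The claim follows from Lemma~\ref{dual}.
\end{proof}

Let $\Gamma$ be the graph on $V$ formed by the pairs of $H$. Words such as `neighbour' and `distance' will refer to $\Gamma$. A \emph{trail} is a walk of positive length with no repeated edge.

\begin{lemma}\label{trails}
If $H$ is admissible then $\Gamma$ is simple, and the following hold.
\begin{enumerate}
\item[\emph{(A)}] There is no closed trail of even length at most $2k$.
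\item[\emph{(B)}] Every trail between distinct marked vertices has length at least $k-1$, and has length at least $2k$ if its length is even.
\end{enumerate}
Conversely, suppose that $H$ has maximum degree at most $k$, and that its edges are distinct singletons and pairs. If \emph{(A)} and \emph{(B)} hold, then $H$ is admissible.
\end{lemma}

\begin{proof}
Alternating signs along a closed trail of even length give a balanced relation. Alternating signs along a trail of length $r$ between distinct marked vertices, together with the singletons at its ends, give a relation of size $r+2$, which is balanced if and only if $r$ is even. This proves (A) and (B).

For the converse, let $z$ be a relation of size at most $2k$. At each vertex, match the positive edges with the negative edges. This splits the support of $z$ into relations of the two types just described. By (A) the first type does not occur. By (B) each relation of the second type has size at least $k+1$, so there is exactly one, and it is not balanced.
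\end{proof}

Our constructions use the following standard fact. Recall that a covering map sends non-backtracking walks to non-backtracking walks.

\begin{lemma}\label{cover}
For each finite simple graph $G$ and each $g$, there is a finite cover of $G$, with all fibres of the same size, that has girth greater than $g$.
\end{lemma}

\begin{proof}
Orient the edges of $G$, and let $F$ be the free group on them. Since $F$ is residually finite, there is a homomorphism $\phi$ from $F$ to a finite group $Q$ whose kernel contains no non-trivial reduced word of length at most $g$. Take vertex set $V(G)\times Q$, and join $(u,a)$ to $(v,a\phi(e))$ for each $a\in Q$ and each edge $e$ from $u$ to $v$.
\end{proof}

We shall also write $\mu(v)$ for the number of large edges containing $v$, plus $k-d(v)$. In an admissible hypergraph, $v$ has $k-1-\mu(v)$ neighbours if it is marked, and $k-\mu(v)$ neighbours otherwise.

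\section{$\Sym_n$ on $3$-subsets and $4$-subsets}\label{sec:small}

In this section we show that $\delta_3=1/4$ and $\delta_4=1/29$, and that both suprema are attained.

\subsection{The case $k=3$}
The upper bound on $\delta_3$ is proved by discharging.

\begin{prop}\label{upper3}
Let $k=3$, and let $H$ be admissible. Then $\exc(H)\leq|V|/4$.
\end{prop}

\begin{proof}
By Lemma~\ref{trails}, $\Gamma$ has no $4$-cycle, and no path of length $1$, $2$ or $4$ between marked vertices. Call a vertex \emph{near} if it has a marked neighbour. A near vertex is unmarked, and its marked neighbour is unique. We make two observations.

First, no unmarked vertex $y$ has two near neighbours $x$ and $x'$. For if $t$ and $t'$ were their marked neighbours, then $t,x,y,x',t'$ would be a $4$-cycle or a path of length $4$ between marked vertices.

Second, if two triples $e$ and $f$ intersect, then $e\cup f$ contains an unmarked vertex. Otherwise, give the value $1$ to $e$ and to the singletons in $f\setminus e$, and the value $-1$ to $f$ and to the singletons in $e\setminus f$. This is a balanced relation of size at most $6$.

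Give each vertex $v$ three \emph{places}: one for each edge containing $v$, and $3-d(v)$ vacant ones. The \emph{price} of a vacant place is $12$, and the price of a place occupied by $e$ is $12-24/|e|$. Thus singletons, pairs and triples have prices $-12$, $0$ and $4$, and all other places have price at least $6$. Give each vertex a charge equal to $-3$ minus the total price of its places. By~\eqref{exc}, the total charge is $12\exc(H)-3|V|$. We move charge by three rules.
\begin{enumerate}
\item[(R1)] Each marked vertex sends $5$ to each of its neighbours.
\item[(R2)] Each marked vertex that lies in two triples sends $1$ to one unmarked vertex of these triples.
\item[(R3)] Each near vertex that lies in three pairs sends $2$ to one neighbour that is neither marked nor near.
\end{enumerate}
The recipient in (R2) exists by the second observation. In (R3) the sender has two unmarked neighbours, and by the first observation they are not both near. We show that every final charge is at most zero.

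A marked vertex receives nothing. It has charge $9$ before accounting for its two non-singleton places. Each of these removes $5$ if it is a pair, by (R1), removes $4$ if it is a triple, and removes at least $6$ otherwise. The charge remains positive only if both are triples. In that case it is $1$, and (R2) removes it.

Now let $v$ be unmarked. Each triple containing $v$ has price $4$ and brings $v$ at most $2$ by (R2). Hence each place of $v$ that is not a pair lowers its charge by at least $2$ overall. If $v$ is not near, then it receives nothing by (R1) and, by the first observation, at most $2$ by (R3). Its final charge is then at most $-1$. If $v$ is near, then it receives $5$ by (R1) and nothing by (R3). It loses at least $2$, either through a place that is not a pair or by (R3), so its final charge is at most $-3+5-2=0$.
\end{proof}

The matching upper bound on $\sigma(n,3)$ is due to Drera and Spiga; see~\eqref{old}. For completeness we give a short construction.

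\begin{lemma}\label{lower3}
For $k=3$ there is an admissible hypergraph with $\exc(H)=|V|/4$.
\end{lemma}

\begin{proof}
Take two copies of the hypergraph on $\{u_1,u_2,t,x\}$ with edges
$$\{u_1\},\ \{u_2\},\ \{t\},\ \{t,x\},\ \{u_1,u_2,t\},\ \{u_1,u_2,x\},$$
and add a pair joining the two copies of $x$. The result is $3$-regular, with $8$ vertices and $13$ edges. By Lemma~\ref{cover}, its incidence graph has a finite cover of girth greater than $12$. Let $H$ be the hypergraph with this cover as its incidence graph. Then $\exc(H)=|V|/4$. The only unmarked vertices are those lying over copies of $x$, and each non-trivial component of $\Gamma$ is a path $t,x,x',t'$ with marked ends.

Consider a relation of size at most $6$ with connected support. Each vertex lies in zero or two edges of the support, and the girth condition shows that these edges are joined in the pattern of a tree, whose leaves are the singletons. If there are $i$ triples and $j$ pairs, then there are $i+2$ singletons, so the size is $2i+j+2$.

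If $i=0$ then $j=3$, so the size is $5$ and the relation is unbalanced. If $i=2$ then $j=0$, so the two triples share a vertex and their other four vertices are marked. This is impossible, because intersecting triples of $H$ share a vertex of type $u_1$ or $u_2$, and one of them contains an unmarked vertex.

Finally let $i=1$, and give the triple the value $1$. If the triple has only marked vertices then $j=0$, so the size is $4$ and the imbalance is $-2$. Otherwise the support continues from its unmarked vertex along a path of length $1$ or $2$ to a marked vertex. The size is then $5$ or $6$, and the imbalance is $-1$ or $-2$, respectively.

Thus every relation with connected support has size at least $4$. A relation of size at most $6$ therefore has connected support, and so is unbalanced. Hence $H$ is admissible.
\end{proof}

\subsection{The case $k=4$}
Here we count the ends of trails of odd length from the marked vertices.

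\begin{prop}\label{upper4}
Let $k=4$, and let $H$ be admissible. Then $\exc(H)\leq|V|/29$.
\end{prop}

\begin{proof}
By Lemma~\ref{trails}(B), distinct marked vertices are at distance at least $3$. Let $\mathcal{P}$ be the set of trails of length $1$ or $3$ that start at a marked vertex. We first show that
\begin{equation}\label{ends}
|\mathcal{P}|-h\leq|V|.
\end{equation}
For $P\in\mathcal{P}$, let $z_P$ take the value $1$ on the singleton at the start of $P$, the values $-1,1,-1$ (or just $-1$) on the successive edges of $P$, and $0$ elsewhere. The values of $z_P$ sum to zero. Moreover, $\sum_{e\ni v}z_P(e)$ is $-1$ if $v$ is the last vertex of $P$, and is $0$ otherwise.

Suppose that $P,Q\in\mathcal{P}$ have the same last vertex. The middle edge of a trail in $\mathcal{P}$ of length $3$ contains neither a marked vertex nor the last vertex of that trail. Hence the middle edge of one of $P$ and $Q$ is not the first or last edge of the other, so $z_P-z_Q$ takes values in $\{0,\pm1\}$. If it were non-zero, it would be a balanced relation of size at most $8$. Thus $z_P=z_Q$, so either $P=Q$, or $P$ and $Q$ are the two orientations of a triangle through a marked vertex. By Lemma~\ref{trails}(A) each vertex lies in at most one triangle, and~\eqref{ends} follows.

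Next we count $\mathcal{P}$. Let $t$ be marked, and let $n_i$ be the number of trails of length $i$ from $t$. Then
$$n_1=3-\mu(t),\qquad n_2=3n_1-\sum_{tp}\mu(p),\qquad n_3=3n_2-\sum_{tpq}\mu(q),$$
where the sums run over the trails from $t$ of lengths $1$ and $2$. Therefore
$$n_1+n_3=30-10\mu(t)-3\sum_{tp}\mu(p)-\sum_{tpq}\mu(q).$$
The vertices $p$ and $q$ in these sums are unmarked. By Lemma~\ref{trails}, as $t$ ranges over all marked vertices, a given vertex occurs at most once as $p$ and at most once as $q$. Put $\omega(v)=10$ if $v$ is marked, and $\omega(v)=4$ otherwise. Then~\eqref{ends} gives
$$|V|\geq 29h-\sum_{v}\omega(v)\mu(v)=29h-\sum_{e\text{ large}}\,\sum_{v\in e}\omega(v)-\sum_{v}\omega(v)(4-d(v)).$$
A triple of marked vertices would give a relation of size $4$, so $\sum_{v\in e}\omega(v)\leq 24$ for each triple $e$. If $|e|\geq 4$ then $\sum_{v\in e}\omega(v)\leq 10|e|\leq 29(|e|-2)$. Comparison with~\eqref{exc} now shows that $|V|\geq 29\exc(H)$.
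\end{proof}

The proof shows that in an extremal example without large edges every marked vertex must lie in a triangle. This suggests the following construction.

\begin{lemma}\label{lower4}
For $k=4$ there is an admissible hypergraph with $\exc(H)=|V|/29$.
\end{lemma}

\begin{proof}
A \emph{block} is the following graph. Start with a triangle $tab$, and mark $t$. Give each of $a$ and $b$ two children, and give each of these three children, which we call \emph{outer} vertices. Give $t$ one child, and give this vertex three children, which we call \emph{middle} vertices. Finally, give each middle vertex two children, which are again \emph{outer}. A block has $29$ vertices. The three middle vertices are at distance $2$ from $t$, and the eighteen outer vertices are at distance $3$.

Take two blocks. Add a perfect matching on the six middle vertices and a simple cubic graph on the thirty-six outer vertices, and call these new edges \emph{external}. Contract the two triangles, pass to a finite cover of girth greater than $8$, and then expand each preimage of a contracted vertex to a triangle, attached as in a block. Since a block with its triangle contracted is a tree, the resulting graph $\Gamma$ is a disjoint union of blocks together with external edges. The external edges still form a perfect matching on the middle vertices and a cubic graph on the outer vertices.

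Let $H$ consist of $\Gamma$ and a singleton at each marked vertex. Then $H$ is $4$-regular, so $\exc(H)=h=|V|/29$. We check the conditions of Lemma~\ref{trails}. By the girth condition, the only closed trails of length at most $8$ are triangles, so (A) holds.

A trail between distinct marked vertices uses at least one external edge. Suppose that it uses exactly one. If this edge joins outer vertices, then the length is at least $7$. If it joins middle vertices, then the length is $5$, $8$ or $11$, because within a block a trail from $t$ to a middle vertex has length $2$ or $5$.

Now suppose that the trail uses at least two external edges. If the first or last of these joins outer vertices, then the length is at least $3+2+2=7$. Otherwise the first and last are disjoint, so the length is at least $2+3+2=7$. Thus the length is always $5$ or at least $7$, and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
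Propositions~\ref{upper3} and~\ref{upper4} and Lemmas~\ref{lower3} and~\ref{lower4} show that $\delta_3=1/4$ and $\delta_4=1/29$, and that both suprema are attained. Since $2/(3+1/4)=8/13$ and $2/(4+1/29)=58/117$, the result follows from Proposition~\ref{limit}.
\end{proof}

\section{$\Sym_n$ on $k$-subsets}\label{sec:large}

Throughout this section $k\geq 4$ and $q:=k-1$. In the first subsection we bound $\delta_k$ from above, and in the second we bound it from below.

\subsection{Spheres about marked vertices}
Let $H$ be admissible. For a marked vertex $t$, let $L_j(t)$ be the set of vertices at distance $j$ from $t$. We show that the sets $L_{k-1}(t)$ are disjoint, and then that they are large, by a variant of the Moore bound.

\begin{lemma}\label{disjoint}
Let $0\leq j\leq k-1$, and let $t$ and $t'$ be distinct marked vertices. Then $L_j(t)\cap L_j(t')=\emptyset$.
\end{lemma}

\begin{proof}
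Suppose that $v$ lies in both sets. Choose shortest paths from $t$ and $t'$ to $v$, and let $w$ be the first vertex of the first path that lies on the second. Then $w$ is at the same distance from $t$ as from $t'$. The two initial segments ending at $w$ form a path of even length at most $2k-2$, contrary to Lemma~\ref{trails}(B).
\end{proof}

Fix a marked vertex $t$, write $L_j=L_j(t)$, and say that the vertices of $L_j$ have \emph{level} $j$. By Lemma~\ref{trails}(A), for $1\leq j\leq k-1$ each vertex of $L_j$ has a unique neighbour in $L_{j-1}$, its \emph{parent}. This defines a tree rooted at $t$.

For $j\leq k-2$, call $v\in L_j$ a \emph{tip} if it has a neighbour $v'\in L_j$. This neighbour is unique, since two such neighbours would lie with $v$ on an even cycle of length at most $2j+2$. Let $\varepsilon_j$ be the number of tips in $L_j$, and let $\mu_j(t)=\sum_{v\in L_j}\mu(v)$. By Lemma~\ref{trails}(B), $t$ is the only marked vertex of level at most $k-2$. Hence every vertex of level at most $k-2$ has at most $q$ children, and
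\begin{equation}\label{growth}
|L_{j+1}|=q|L_j|-\mu_j(t)-\varepsilon_j\qquad\text{for }0\leq j\leq k-2.
\end{equation}

Admissible hypergraphs may contain many short odd cycles, but the next lemma shows that these have little effect on the growth of the spheres.

\begin{lemma}\label{tips}
With the above notation, $\sum_{j=0}^{k-2}\varepsilon_jq^{-j}\leq 3$.
\end{lemma}

\begin{proof}
Give each vertex of level $j$ the weight $q^{-j}$. For a tip $v$, let $r(v)$ be the last common ancestor of $v$ and $v'$. The edge $vv'$ and the tree paths from $r(v)$ to $v$ and $v'$ form an odd cycle. Call $v$ \emph{short} if this cycle has length at most $k$, and \emph{long} otherwise.

Distinct odd cycles of length at most $k$ are vertex-disjoint. Indeed, if they share a vertex but no edge, then their union is a closed trail of even length at most $2k$. If they share an edge, then their union contains three internally disjoint paths with common ends, and hence an even cycle of length at most $2k$. Both possibilities contradict Lemma~\ref{trails}(A). Therefore each vertex of level $i\leq k-3$ equals $r(v)$ for at most two short tips $v$, each of weight at most $q^{-i-1}$. Since $|L_i|\leq q^i$, the short tips have total weight at most $2(k-2)/q<2$.

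We claim that no long tip $v$ is a proper ancestor of a long tip $w$. Suppose otherwise, and let their levels be $i<j\leq k-2$. Since both are long, $i\geq k/2$, while $r(w)$ has level at most $j-k/2<k/2$. Thus $w'$ is not a descendant of $v$. Neither is $v'$, so the tree path from $v'$ to $w'$ avoids $v$ and all of its descendants. Together with the edges $vv'$ and $ww'$ and the tree path from $v$ to $w$, it forms a cycle. If the last common ancestor of $v'$ and $w'$ has level $a$, then this cycle has length
$$(i-a)+(j-a)+2+(j-i)=2(j-a+1)\leq 2k-2,$$
contrary to Lemma~\ref{trails}(A). This proves the claim.

The children of any vertex have total weight at most the weight of that vertex. It follows from the claim that the long tips have total weight at most $1$, which completes the proof.
\end{proof}

\begin{prop}\label{upper}
For all $k\geq 4$ we have $\delta_k\leq 1/\big((k-1)(k-2)^{k-2}\big)$, and for $k\geq 7$ we have $\delta_k\leq 1/\big((k-4)(k-1)^{k-2}\big)$.
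\end{prop}

\begin{proof}
We first show that for each marked vertex $t$,
\begin{equation}\label{sphere}
|L_{k-1}(t)|\geq\beta^{k-2}\Big(\gamma-\sum_{j=0}^{k-2}\mu_j(t)\beta^{-j}\Big),
\end{equation}
both for $(\beta,\gamma)=(k-2,k-1)$ and for $(\beta,\gamma)=(k-1,k-4)$. For the first pair, \eqref{growth} gives $|L_1|=k-1-\mu_0(t)$ and $|L_{j+1}|\geq(k-2)|L_j|-\mu_j(t)$, and we iterate. For the second, \eqref{growth} gives
$$|L_{k-1}|=q^{k-2}\Big(q-\sum_{j=0}^{k-2}(\mu_j(t)+\varepsilon_j)q^{-j}\Big),$$
and we apply Lemma~\ref{tips}.

Now sum~\eqref{sphere} over all marked vertices $t$. By Lemma~\ref{disjoint}, the left hand sides sum to at most $|V|$. Consider the coefficient of $\mu(v)$ in $\sum_t\sum_j\mu_j(t)\beta^{-j}$. If $v$ is marked then this coefficient is $1$, since no other marked vertex is within distance $k-2$ of $v$. If $v$ is unmarked then by Lemma~\ref{disjoint} it is at most $\sum_{j\geq1}\beta^{-j}\leq 1$. Writing $M=\sum_v\mu(v)$, we deduce that
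$$|V|\geq\beta^{k-2}(\gamma h-M).$$
Since $|e|-2\geq|e|/3$ for each large edge $e$, equation~\eqref{exc} gives $\exc(H)\leq h-M/3$. Hence if $\gamma\geq 3$ then $|V|\geq\gamma\beta^{k-2}\exc(H)$, and both bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We now construct a graph in which the spheres $L_{k-1}(t)$ cover all but a proportion $O(1/k)$ of the vertices. Call a set $T$ of vertices of a graph \emph{scattered} if every non-backtracking walk of positive length with both ends in $T$ has length at least $k-1$, and has length at least $2k$ if its length is even. Here the two ends may coincide.

\begin{lemma}\label{scattered}
There is a finite $k$-regular simple graph $G$ with a scattered set $T$ such that $|T|/|V(G)|>(k-5/2)/q^k$.
\end{lemma}

\begin{proof}
Let $R$ be the rooted tree of depth $k-1$ in which the root has $k$ children and each other non-leaf has $q$ children. Take $k$ copies of $R$. For each leaf of $R$ add $q$ new vertices, each adjacent to the $k$ copies of that leaf. This gives a $k$-regular graph $G_0$. Let $T_0$ be the set of its $k$ roots, and define the \emph{height} of a vertex to be its distance from $T_0$. Then $G_0$ is bipartite, with parts $X$ and $Y$ consisting of the vertices of even and odd height, respectively. A non-backtracking walk from $T_0$ increases in height at each of its first $k$ steps, so it needs at least $2k$ steps to return to $T_0$.

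There are $k^2q^j$ edges between heights $j$ and $j+1$, for $0\leq j\leq k-1$. Hence $|X|=|Y|=kB$, where
$$B=1+q+\dots+q^{k-1}<q^k/(k-2).$$
Let $Y'$ be the set of vertices of $Y$ of height at least $k-1$. There are $k^2q^{k-2}$ vertices of height $k-1$ and $kq^{k-1}$ of height $k$, and one of these heights is odd. Therefore $|Y'|/|Y|\geq q^{k-1}/B>(k-2)/(k-1)$.

By K\H{o}nig's theorem, $G_0$ has a proper edge-colouring with $k$ colours. Let $G$ have vertex set $(X\times Y)\cup(Y\times X)$, with $(u,v)$ adjacent to $(u',v')$ whenever $uu'$ and $vv'$ are edges of $G_0$ of the same colour. Then $G$ is $k$-regular and bipartite, and both coordinate projections are covering maps onto $G_0$. Let
$$T=(T_0\times Y')\cup(Y\times T_0).$$

Consider a non-backtracking walk of positive length with both ends in $T$. If its length is even, then its ends lie in the same part of $G$. One of its projections then starts and ends in $T_0$, so the length is at least $2k$. If its length is odd, then its second projection joins $Y'$ to $T_0$, so the length is at least $k-1$. Thus $T$ is scattered. Finally,
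$$\frac{|T|}{|V(G)|}=\frac{1}{2B}\Big(1+\frac{|Y'|}{|Y|}\Big)>\frac{k-2}{q^k}\cdot\frac{2k-3}{2k-2}>\frac{k-5/2}{q^k}.\qedhere$$
\end{proof}

It remains to make room for a singleton at each vertex of $T$, without lowering any other degree.

\begin{prop}\label{lower}
For all $k\geq 4$ we have $\delta_k>(k-5/2)/q^k$.
\end{prop}

\begin{proof}
Let $G$ and $T$ be as in Lemma~\ref{scattered}. For each $t\in T$ choose a neighbour $t^*$. Since $T$ is scattered and $k\geq 4$, the vertices $t^*$ are distinct and lie outside $T$. Delete all of the edges $tt^*$, take two copies of the remaining graph, and join the two copies of each $t^*$ by a \emph{cross edge}. Call the result $G'$, and let $T'$ be the union of the two copies of $T$. The vertices of $T'$ have degree $k-1$, and all others have degree $k$.

We show that $T'$ is scattered. Consider a non-backtracking walk of positive length with both ends in $T'$, and suppose that it traverses cross edges $r$ times. If $r=0$ then it is a copy of a walk in $G$, so assume that $r\geq 1$. The cross edges cut the walk into $r+1$ segments, each of positive length. Wherever a segment meets one of these cross edges, at a vertex $t^*$, extend it by the deleted edge $t^*t$. This gives $r+1$ non-backtracking walks in $G$ with ends in $T$. If their lengths are $n_0,\dots,n_r$, then the original walk has length $n_0+\dots+n_r-r$.

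If $r\geq 2$, this length is at least $(r+1)(k-2)+1\geq 3k-5\geq 2k-1$. If $r=1$, it is at least $2k-3\geq k-1$. In the latter case, if it is even then one of $n_0$ and $n_1$ is even, and so it is at least $2k+(k-1)-1$. Hence $T'$ is scattered.

By Lemma~\ref{cover}, $G'$ has a finite cover $\Gamma$ of girth greater than $2k$, with all fibres of the same size. Form $H$ by adding to $\Gamma$ a singleton at each vertex lying over $T'$. Trails in $\Gamma$ project to non-backtracking walks in $G'$, so $H$ is admissible by Lemma~\ref{trails}. Since $H$ is $k$-regular and has no large edges, \eqref{exc} gives $\exc(H)/|V|=|T|/|V(G)|$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The limit exists and equals $2/(k+\delta_k)$ by Proposition~\ref{limit}. We must show that $k-3<(k-1)^k\delta_k<k+7$. For $k=3$ and $k=4$, Section~\ref{sec:small} shows that the middle term is $2$ and $81/29$, respectively. For $k\geq 5$ the lower bound follows from Proposition~\ref{lower}.

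For the upper bound we use Proposition~\ref{upper}. Its first inequality gives $(k-1)^k\delta_k\leq 256/27<12$ when $k=5$, and $(k-1)^k\delta_k\leq 3125/256<13$ when $k=6$. When $k\geq 7$, its second inequality gives
$$(k-1)^k\delta_k\leq\frac{(k-1)^2}{k-4}=k+2+\frac{9}{k-4}\leq k+5.\qedhere$$
\end{proof}

\end{document}
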